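\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The range of square lattice site percolation thresholds for complex neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how high the site percolation threshold of the square lattice can be when every site has $z$ neighbours. Over all centrally symmetric neighbourhoods not contained in a line, the supremum is proved to be $2W(z/2)/z+O(z^{-1.01})$, where $W$ is the Lambert function. A comb-shaped neighbourhood reaches this value within the stated error. It follows that (a) the best formula based on dimension, coordination number and radius has a worst-case error factor $\sqrt{(2+o(1))\ln z}$, and (b) the threshold can rise when the coordination number grows from $z$ to as much as $(2+o(1))z\ln z$, but no further.
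\end{abstract}

\maketitle

%% ############################################################################
\section{Introduction}
%% ############################################################################

Percolation \cite{kesten,grimmett} describes the onset of long-range connectivity in porous media, composites and epidemics. Its basic quantity is the {\em percolation threshold} $p_c$, the site occupation probability above which an infinite cluster appears. Few thresholds are known exactly, so there has been a long search for universal formulae in terms of the dimension $d$ and the coordination number $z$ \cite{gm}.

Complex neighbourhoods are a natural test of such formulae. Extending Ref.~\cite{mg}, Majewski and Malarz \cite{mm} simulated the square lattice with combinations of the first five coordination shells. At fixed $z$ their thresholds spread widely, from $0.270$ to $0.407$ for $z=8$. They concluded that $d$, $z$ and the neighbourhood radius $r$ do not determine $p_c$, and that $p_c$ need not decrease with $z$ (see also Ref.~\cite{wierman}). Later simulations reached further shells and gave empirical fits and envelopes \cite{xhz,malarz,cuwm}.

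Asymptotic values are known for particular shapes. For discs $zp_c$ tends to a continuum threshold, numerically $4.512$ \cite{xhz}, and for the cross it tends to $4\ln(3/2)$ \cite{bjr}. For {\em bond} percolation, Hartarsky, Severo and Teixeira \cite{hst} recently proved that $p_c\le C/z$ on all transitive graphs of superlinear growth. For sites they deduce a bound that stays away from $1$. We have not found the upper end of the range of site thresholds at fixed $z$ in the literature.

In this paper we find that upper end. A {\em neighbourhood} is a finite set $\NN\subset\Z^2\setminus\{0\}$ with $\NN=-\NN$ that is not contained in a line. It has $z=2n$ sites, and $x,x'$ are neighbours if $x-x'\in\NN$. This class contains all unions of coordination shells. Let $p_{\min}(z)$ and $p_{\max}(z)$ be the infimum and supremum of $p_c(\NN)$ over neighbourhoods with $z$ sites. We prove that
\begin{equation}
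\label{eq-main}
p_{\max}(z)=\frac{W(n)}{n}+O(n^{-1.01})=\frac2z\,[\ln z-\ln\ln z-\ln2+o(1)],
\end{equation}
where $W(n)e^{W(n)}=n$. The same expression gives the threshold of the {\em comb}
\[
\CC_n=\{(\pm1,0),\dots,(\pm(n-1),0)\}\cup\{(0,\pm1)\}.
\]
In particular, the bound $C/z$ has no analogue for sites.

%% ############################################################################
\section{Calculations}
%% ############################################################################

Throughout, $n$ is large and all error terms are uniform in $\NN$. We put
\[
p_*=W(n)/n,\qquad \varepsilon=n^{-0.01},\qquad \eta=\varepsilon^2 ,
\]
so that $e^{-np_*}=p_*\sim(\ln n)/n$.

The value $p_*$ can be guessed as follows. For the comb, a row is cut by $n-1$ consecutive empty sites, which happens with density $p(1-p)^{n-1}$. Adjacent rows are bridged with density $p^2$. Parallel lines with Poisson cuts and bridges are critical when the two densities agree \cite{bg}, which suggests $e^{-np}=p$. The main work is to show that no other neighbourhood has an appreciably higher threshold.

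We use the following standard facts.
\begin{itemize}
\item[(F1)] Bond percolation on $\Z^2$ with horizontal and vertical probabilities $p_h,p_v\in(0,1)$ has an infinite cluster if $p_h+p_v>1$, and none if $p_h+p_v<1$ \cite{kesten,grimmett}.
\item[(F2)] Oriented site percolation on $\Z^2$ has a threshold below $1$ \cite{durrett}.
\item[(F3)] For independent variables bounded in modulus by $A$, the first $N$ centred partial sums are all at most $A\sqrt N\ln n$ in modulus, except with probability $2e^{-(\ln n)^2/2}$. A sum $X$ of independent $[0,1]$-valued variables with $EX=\mu$ satisfies $P(X\le\mu/2)\le e^{-\mu/8}$, $P(X\ge(1+\eta)\mu)\le e^{-\eta^2\mu/3}$, and $P(X\ge R)\le2^{-R}$ for $R\ge6\mu$ (Hoeffding--Chernoff bounds).
\item[(F4)] If zero--one variables are revealed in turn, and each equals $1$ with conditional probability at least (at most) a prescribed number, then they dominate (are dominated by) independent variables with these means. Doubly infinite sequences are treated as limits of finite windows.
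\end{itemize}

\subsection{The comb}

\begin{lemma}
\label{lem-thin}
Let $\xi_j,\chi_j$, $j\in\Z$, be independent zero--one variables with $P(\xi_j=0)=a$ and $P(\chi_j=1)=b$, where $a,b<1/10$. Put $e_j=\xi_j\chi_j\xi_{j+1}$. There is a coupling with independent variables $\xi'_j\le\xi_j$ and $e'_j\le e_j$ such that
\[
P(\xi'_j=0)=a':=\frac{a}{(1-b)^2},\qquad P(e'_j=1)=b':=b(1-2a').
\]
\end{lemma}

\begin{proof}
Condition on all $e_i$ and on all $\xi_i$ with $i\ne j$. If $e_{j-1}$ or $e_j$ equals $1$, then $\xi_j=1$. Otherwise $\xi_j=0$ has probability at most $a/[a+(1-a)(1-b)^2]\le a'$. By averaging, this bound holds under any weaker conditioning. Since $\chi_j$ is independent of the $\xi_i$ and of the other $e_i$, the event $e_j=1$ has probability at least $b(1-2a')$ given the other $e_i$. Now reveal first the $e_i$, then the $\xi_i$, and apply (F4).
\end{proof}

\begin{proposition}
\label{prop-comb}
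$p_c(\CC_n)\ge p_*-\varepsilon/n$.
\end{proposition}

\begin{proof}
Let $p=p_*-\varepsilon/n$ and $k=n-1$, so that $(1-p)^k=p[1+\varepsilon+o(\varepsilon)]$. Divide the rows into cells of $L=\lceil\eta/p^2\rceil$ sites, and let $(i,j)$ denote the $i$th cell of row $j$. A cell is {\em cut} if it contains $k$ consecutive empty sites. It is {\em crowded} if it has more than $(1+\eta)pL$ occupied sites. Two cells are {\em bridged} if they contain vertically adjacent occupied sites.

By (F3), a cell is crowded with probability $\delta\le\exp(-n^{0.9})$. Consider the pattern made of one occupied site followed by $k$ empty ones. Its expected number of occurrences in a cell is $\mu=(L-k)p(1-p)^k$, and two occurrences are either incompatible or independent. Hence a cell is cut with probability
\[
b\ge\mu-\mu^2/2=\eta[1+\varepsilon+o(\varepsilon)],
\]
and $b\le L(1-p)^k$ is not needed below: we simply put $b=\mu-\mu^2/2$ from now on.

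Different columns of cells are independent. In one column define the following indicators:
\begin{itemize}
\item $X_j=1$ if cell $j$ is crowded;
\item $Y_j=1$ if cells $j-1$ and $j$ are bridged and neither is crowded;
\item $Z_j=1$ if cell $j$ is cut, or $X_j=1$, or $Y_j=1$.
\end{itemize}
Given the lower rows, reveal $X_j,Y_j,Z_j$ in this order. They equal $1$ with conditional probabilities $\delta$, at most $(1+\eta)p^2L/(1-\delta)$, and at least $b$, respectively. The last bound is Harris' inequality \cite{grimmett}, since being cut and $X_j=Y_j=0$ are both decreasing events in cell $j$. By (F4) there are independent variables $X'_j\ge X_j$, $Y'_j\ge Y_j$ and $\chi_j\le Z_j$ with these three means.

Write $X'_j=X_j^+X_j^-$ with independent factors of mean $\sqrt\delta$, and put
\[
\xi_j=(1-Y'_j)(1-X_j^-)(1-X_{j-1}^+).
\]
The $\xi_j$ and $\chi_j$ are independent, and $a=P(\xi_j=0)=\eta[1+O(\eta)]$. If $\xi_j=1$, then cells $j-1$ and $j$ are neither crowded nor bridged. If $e_j=\xi_j\chi_j\xi_{j+1}=1$, then cell $j$ is cut and has no bridge.

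Apply Lemma~\ref{lem-thin} in every column $i$. Open the bond from $(i,j-1)$ to $(i,j)$ if $\xi'_j=0$, and the bond from $(i,j)$ to $(i+1,j)$ if $e'_j=0$. This is independent bond percolation with $p_v=a'$ and $p_h=1-b'$. As $a'<b'$, it has no infinite cluster by (F1).

Finally, send every occupied site of cell $(i,j)$ to the vertex $(i,j)$, with one exception. If the bond from $(i,j)$ to $(i+1,j)$ is closed, fix a run of $k$ empty sites in the cell and send the sites on its right to $(i+1,j)$. No pair of neighbours straddles such a run. Bridged cells have open horizontal bonds and an open vertical bond between them. So occupied neighbours are sent to equal vertices or to vertices joined by an open bond. The map is finite-to-one, hence all occupied clusters are finite.
\end{proof}

\subsection{Trimming a neighbourhood}

We turn to the upper bound for an arbitrary $\NN$. Let $\omega=\lceil n^{0.7}\rceil$. Call a symmetric set $T\subset\NN$ {\em regular} if, for every linear functional $\ell$, at least $2\omega$ of its pairs $\pm s$ satisfy $|\ell(s)|\ge\frac14\max_T|\ell|$.

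\begin{lemma}
\label{lem-trim}
There is a symmetric set $T\subset\NN$ with $k\ge n-n^{0.95}$ pairs for which one of the following holds.
\begin{itemize}
\item[(i)] $T$ is regular and lies on a line.
\item[(ii)] $T$ is regular and spans the plane.
\item[(iii)] There are $w_1,\dots,w_h\in\NN$, $h=\lceil n^{0.2}\rceil$, with $w_j\notin n^2K_{j-1}$ for every $j$, where $K_j=\conv(T\cup\{\pm w_1,\dots,\pm w_j\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $T_0=\NN$. If $T_i$ is not regular, take a functional $\ell$ that shows this, and delete the pairs with $|\ell(s)|\ge\frac14\max_{T_i}|\ell|$. There are fewer than $2\omega$ of them, and the remaining set $T_{i+1}$ satisfies $T_i\not\subset4\conv T_{i+1}$. In $\lfloor n^{0.24}\rfloor$ rounds at most $n^{0.95}$ pairs are deleted. If a regular set occurs, we are done.

Otherwise, since the dimension of the span drops at most once, there is a run of at least $n^{0.24}/3$ consecutive sets with the same span. Define $D(T_i)$ as the largest length of an element if the span is a line, and as the largest $|\det(s,s')|$ with $s,s'\in T_i$ if it is the plane.

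Along the run, $D(T_i)\ge2D(T_{i+1})$. This is clear for a line. In the plane, let $s,s'$ attain $D(T_{i+1})$. A point $\lambda s+\lambda's'$ of $T_i$ outside $4\conv T_{i+1}$ has $|\lambda|+|\lambda'|>4$, so its determinant with $s$ or $s'$ exceeds $2D(T_{i+1})$ in modulus.

With $g=\lceil5\log_2n\rceil$ we get $D(T_i)>n^4D(T_{i+g})$, and therefore $T_i\not\subset n^2\conv T_{i+g}$. Let $T=T_{i_0}$ be the last set of the run. As $hg<n^{0.24}/4$, we may choose $w_j\in T_{i_0-jg}\setminus n^2\conv T_{i_0-(j-1)g}$ for $1\le j\le h$. This gives (iii).
\end{proof}

\subsection{The scanning walk}

We use sprinkling, as in Ref.~\cite{grimar}. Every site gets one {\em red} mark, present with probability $p_0\le2(\ln n)/n$, and $\lfloor\ln^3n\rfloor$ {\em blue} marks, each present with probability $\beta=n^{-1.05}$. All marks are independent. A site is occupied if at least one of its marks is present, which has probability at most
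\begin{equation}
\label{eq-budget}
p_0+n^{-1.04}.
\end{equation}
To {\em read} a site is to look at its red mark. To {\em test} it is to look at its next unused blue mark. No site will be tested more than $\ln^3n$ times, so tests are independent coin tosses.

Let $\prec$ be the lexicographic order in some linear coordinates, and let $T^+=\{s\in T:s\succ0\}$. Fix a set $U\subset T^+$ that is empty or has $\omega$ elements. A step of the {\em scanning walk} from $x$ is made as follows.
\begin{enumerate}
\item Test all sites of $x+U$. If some tests succeed, go to one of the successful sites, chosen uniformly.
\item Otherwise read $x+T^+$ in increasing order and go to the first site whose red mark is present. If there is none, the walk is {\em stuck}.
\end{enumerate}
The sites read so far never lie beyond the current position, so no site is read twice. The increments are therefore independent and identically distributed. Here a stuck step counts as the increment $0$, and the sequence is continued by independent copies after the walk ends. A step gets stuck with probability at most
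\[
q=(1-p_0)^k .
\]
For $U\neq\emptyset$, the mean increment is
\begin{equation}
\label{eq-mean}
m_U=\kappa\bar u+(1-\kappa)m_\emptyset,\qquad \kappa=1-(1-\beta)^\omega\sim n^{-0.35},
\end{equation}
where $\bar u$ is the average of $U$.

We {\em abort} a walk that is about to test some site for the 21st time. Within $n$ steps this has probability at most $n^{-4}$. Indeed, at most $n\omega$ sites $x'$ are tested. After the first test of $x'$, the walk would have to visit $20$ further sites of $x'-U$. Each of these needs a present mark among its unread red mark and its next $20$ blue marks. The probability is thus at most $n\omega[\omega(p_0+20\beta)]^{20}\le n^{-4}$.

\subsection{Neighbourhoods close to a line}

\begin{proposition}
\label{prop-line}
In case (i) of Lemma~\ref{lem-trim}, $p_c(\NN)\le p_*+\varepsilon/n$.
\end{proposition}

\begin{proof}
Take $p_0=p_*+\varepsilon/(2n)$. By \eqref{eq-budget} it is enough to find an infinite cluster in the marked model. Since $p_0n^{0.95}=o(\varepsilon)$,
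\begin{equation}
\label{eq-q}
q\le e^{-p_0k}\le p_0[1-\varepsilon/2+o(\varepsilon)].
\end{equation}
Choose $v\in\NN$ off the line, and linear coordinates $(t,y)$ in which $T$ lies on $y=0$ and $v=(0,1)$. Let $A=\max_Tt$, and let $U$ consist of $\omega$ elements of $T$ with $t\ge A/4$. Then $m=t(m_U)\ge\kappa A/4$ by \eqref{eq-mean}. Put $N=\lceil\eta/p_0\rceil$ and $L=Nm$. As $N=n^{0.98+o(1)}$,
\begin{equation}
\label{eq-lln}
A\sqrt N\ln n\le n^{-0.14+o(1)}L=o(\eta L).
\end{equation}
Cell $(i,j)$ is the set of sites with $iL\le t<(i+1)L$ and $y=j$. Its {\em core} consists of the sites more than $3A$ away from both ends.

{\em The exploration.} A cell is {\em attempted} at most once, starting from one of its sites, called the seed. A successful attempt selects at most $N$ sites of the core as {\em ports}. Let $F$ be the set of sites of the attempted cell that have the same $t$ as an existing port one or two rows above or below. Then $|F|\le4N$.

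From the seed we run a scanning walk to the right and its mirror image to the left. Both skip the sites of $F$ when reading. A walk heading for a cell that has not been attempted stops on entering it, and its end point is kept as a possible seed. A walk heading for an attempted cell stops as soon as it is within $2A$ of that cell, possibly at once. The attempt succeeds if neither walk is stuck or aborted, and together they visit at least $N_1=\lfloor(1-\eta)N\rfloor$ sites of the core outside $F$. In that case $N_1$ of these sites become ports.

We start with a seed in the core of one cell and proceed breadth first from successful cells to adjacent cells not yet attempted. A horizontally adjacent cell is attempted from the seed left by the walk. For a vertically adjacent cell we read the translates of the ports by $v$ or $-v$ until a present mark is found. If one is found, the cell is attempted from that site.

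No site is read twice. Walks from a horizontally adjacent cell read only a strip of width $A$ at the common end. The stopping rule avoids this strip, unless the cell is entered through it, and then none of the sites read there lies beyond the seed. The vertical readings in a cell lie in its core and in its set $F$. Readings from above and from below have different $t$, because the later of the two source cells chose its ports outside its own $F$. Also, each site is tested only $O(1)$ times.

In particular, given the past, a vertical passage yields a seed with probability
\[
b=1-(1-p_0)^{N_1}=\eta[1+O(\eta)].
\]

{\em The failure probability of an attempt.} Give the sites of $F$ independent dummy red marks of probability $p_0$. The {\em ideal} increment of a step is the one that would result if these marks were read too. The ideal increments are independent with mean $\pm m$, because a dummy mark that has been looked at never lies beyond the new position.

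Call a step exceptional if its ideal increment lands in $F$. Different exceptional steps land on different sites, each having a present dummy mark or a successful test. Their number is thus dominated by a binomial variable with parameters $4N$ and $2p_0$. By (F3) it is less than $\ln n$, except with probability $n^{-1/2}$. Only exceptional steps can end in $F$ or differ from the ideal ones, and they differ by at most $A$.

By (F3) and \eqref{eq-lln}, except with probability $O(n^{-1/2})$, each walk is at distance $im+o(\eta L)$ from the seed after $i$ steps, for all $i\le2N$ until it ends. Unless they get stuck or are aborted, the two walks then finish within $(1+\eta)N$ steps in total and visit $N-o(\eta N)$ sites of the core outside $F$. Each step gets stuck with conditional probability at most $q(1-p_0)^{-4N}=q[1+O(\eta)]$. By \eqref{eq-q}, an attempt fails with conditional probability at most
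\[
[1+O(\eta)]Nq+O(n^{-1/2})\le a,\qquad a=\eta[1-\varepsilon/2+o(\varepsilon)].
\]

{\em Comparison.} By (F4), the successful cells contain the cluster of the initial cell in the following independent model. Cells are open with probability $1-a$, vertical links are open with probability $b$, and all horizontal links are open. Apply Lemma~\ref{lem-thin} in each column $i$, with $\xi_j$ the state of cell $(i,j)$ and $\chi_j$ the state of the link above it. Open the bond from $(i,j)$ to $(i+1,j)$ if $\xi'_j=1$, and the bond from $(i,j)$ to $(i,j+1)$ if $e'_j=1$. Since $b'>a'$, this bond model percolates by (F1). Every inner vertex of a self-avoiding open path uses a vertical bond or the bond on its right, and so is an open cell. Hence infinitely many attempts succeed with positive probability.
\end{proof}

\subsection{Steering}

For the other two cases we use a dynamic block argument of the kind introduced in Ref.~\cite{grimar}. Fix linear coordinates $(\tau,\sigma)$ and a set $H\subset\mathbb{R}^2$. A {\em move} from $x$ is a translation-covariant exploration with the following properties.
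\begin{itemize}
\item It reads only sites of $x+H$, and tests no site more than $20$ times.
\item It examines only sites whose $\tau$ and $\sigma$ differ from those of $x$ by at most $3$.
\item It either fails or ends at a site $x'$ joined to $x$ by occupied sites. In the latter case $x'+H$ is contained in $x+H$ and contains no site read by the move.
\end{itemize}

\begin{lemma}
\label{lem-steer}
Let $(\ln n)^{-5/2}\le\alpha\le1/2$. Suppose that there are two moves, $+$ and $-$, which fail with probability $o(\alpha)$ when run on unread sites, and whose displacements on success satisfy
\[
\alpha/2\le\Delta\tau\le2\alpha,\qquad \alpha\le\pm\Delta\sigma\le1 .
\]
Then the marked model percolates.
\end{lemma}

\begin{proof}
Let $\sigma=f(\tau)$ be a broken line with slopes $\pm1/4$. To {\em follow} it, use the move $-$ when $\sigma\ge f(\tau)$ and the move $+$ otherwise. During a move $f$ changes by at most $\alpha/2$, so the bound $|\sigma-f(\tau)|\le2$ is preserved.

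Draw the oriented lattice with vertices $(400i,100j)$, $i+j$ even, and edges of slope $\pm1/4$ leading from level $i$ to level $i+1$. Assign to each vertex the four half-edges that meet at it. Half-edges of different vertices are more than $10$ apart in the maximum norm, unless they form one edge.

A seed on an edge is a site whose $\tau$ exceeds that of the midpoint by an amount in $[0,1]$, and which is within $2$ of the edge in $\sigma$. A vertex is attempted from a seed on one incoming edge. We follow that edge and then one outgoing edge until its midpoint is reached or passed in $\tau$. We do the same for the other outgoing edge, from the same seed and with the same red marks. The attempt succeeds if both branches do, and it then leaves seeds on both outgoing edges. Starting from one vertex, we go level by level and attempt, once, each vertex that has a successful parent.

A branch examines only sites within distance $5$ of its two half-edges. The only earlier branch that can have read such sites is the one that produced the seed $x$, and it read no site of $x+H$. So, given the past, each branch runs on unread sites. It consists of at most $801/\alpha$ moves. By a union bound over both branches, an attempt fails with conditional probability $o(1)$. Each site is tested $O(1/\alpha)\le\ln^3n$ times. The claim follows from (F4) and (F2).
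\end{proof}

\subsection{All other neighbourhoods}

\begin{proposition}
\label{prop-rest}
In cases (ii) and (iii) of Lemma~\ref{lem-trim}, $p_c(\NN)\le0.98(\ln n)/n$.
\end{proposition}

\begin{proof}
Take $p_0=0.97(\ln n)/n$ and $M=\lceil n^{0.9}\rceil$. Then $q\le n^{-0.96}$ and $Mq=O(n^{-0.06})$. By \eqref{eq-budget} it is enough to construct the moves of Lemma~\ref{lem-steer}.

{\em Case (ii).} Fix any lexicographic order. For each functional $\ell$, regularity gives a set $U\subset T^+$ of $\omega$ elements on which $\ell$ has constant sign and modulus at least $\frac14\max_T|\ell|$. By \eqref{eq-mean},
\begin{equation}
\label{eq-span}
\max_U|\ell(m_U)|\ge\frac\kappa8\max_T|\ell| ,
\end{equation}
where $U=\emptyset$ is allowed on the left. So the vectors $m_U$ span the plane. Choose two of them, $m_+$ and $m_-$, with the largest $|\det|$, and let $\ell_\pm$ be the coordinates in this basis. (A similar extremal basis is used in Ref.~\cite{cmt}.) Cramer's rule gives $|\ell_\pm(m_U)|\le1$ for all $U$, so $|\ell_\pm|\le8/\kappa$ on $T$ by \eqref{eq-span}.

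The move $\pm$ consists of $M$ steps of the walk with mean $m_\pm$. It fails if the walk is stuck or aborted, or if after some step $i$ a coordinate of the displacement differs from that of $im_\pm$ by more than $M/100$. Since $(8/\kappa)\sqrt M\ln n=n^{0.8+o(1)}$, (F3) shows that it fails with probability $O(n^{-0.06})$. Lemma~\ref{lem-steer} applies with
\[
H=\{s\succ0\},\qquad \alpha=\frac12,\qquad \tau=\frac{\ell_++\ell_-}{2M},\qquad \sigma=\frac{3(\ell_+-\ell_-)}{4M}.
\]

{\em Case (iii): coordinates.} Put $v=w_h$ and $K=K_{h-1}$. As $v\notin n^2K$, there is a functional $y$ with $y(v)=1$ and $|y|\le n^{-2}$ on $K$. Let $t\ne0$ be a functional with $t(v)=0$.

If $t$ does not vanish on $K$, let $u$ maximise $t$ on $T\cup\{\pm w_j:j<h\}$. If it does, take any $u\in\NN$ with $t(u)>0$, and add a multiple of $t$ to $y$ so that $y(u)=0$. In both cases
\[
t(u)>0,\qquad |t|\le t(u)\text{ on }K,\qquad |y(u)|\le n^{-2}.
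\]
Order the sites lexicographically by $(t,y)$, and choose the signs of the $w_j$, $j<h$, so that $t(w_j)\ge0$. All walks below have $U=\emptyset$.

{\em The move $+$.} Select $40$ disjoint batches of $\lfloor(h-1)/40\rfloor$ indices $j<h$. We grow a family tree with generations $0,\dots,40$, whose root is $x$. Each individual is a site and runs a walk of $2M$ steps. If the walk is not stuck, its last $M$ positions are the ports of the individual.

For an individual of generation $g<40$ and each $j$ in batch $g+1$, we test the translates of its ports by $w_j$. If a test succeeds, the first successful site becomes a child. For each port $s$ of generation $40$ we test $s+u$ and then $s+u+v$. The move ends at the first site $s+u+v$ for which both tests succeed, and fails if there is none.

Label an individual by the set $I$ of indices used along its line of descent. Its walk reads only sites of the zone
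\[
x+\sum_{j\in I}w_j+82M\conv T .
\]
Zones with different labels are disjoint. Otherwise the largest index $j$ in the symmetric difference of the labels would satisfy $w_j\in(80+164M)K_{j-1}\subset n^2K_{j-1}$. Hence no site is read twice, ports are distinct, and no site is tested more than three times.

A walk is stuck with probability $O(n^{-0.06})$. If it is not, the number of children is binomial with mean asymptotic to $n^{0.05}/40$. So an individual of generation $g<40$ has at least $2n^{0.04}$ children with probability $1-O(n^{-0.06})$. By Markov's inequality, with probability $1-O(n^{-0.06})$ this holds for at least half of each such generation, and at least half of generation $40$ is not stuck. There are then at least $n^{1.6}M/2\ge n^{2.5}/2$ ports in generation $40$. Each passes the two final tests with probability $\beta^2=n^{-2.1}$, so all of them fail with probability at most $\exp(-n^{0.4}/2)$.

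{\em The displacement.} Put $\mu=Mt(m_\emptyset)$ and $\Lambda=\mu+t(u)\ln^2n$. The $t$-increments lie in $[0,t(u)]$. We stop the move and declare failure as soon as any walk has advanced by more than $12\Lambda$ in $t$. There are at most $n^9$ walks, so by (F3) this has probability $o(n^{-1})$. All examined sites then satisfy $0\le t-t(x)\le500\Lambda$.

The final displacement $\Delta t$ is at least $t(u)$ plus the advance of the root during its first $M$ steps. If $\mu\le t(u)\ln^2n$, the first term is at least $\Lambda/(2\ln^2n)$. Otherwise, by (F3), the second is at least $\mu/2\ge\Lambda/4$, except with probability $e^{-(\ln n)^2/8}$. We declare failure also if $\Delta t<\Lambda/(2\ln^2n)$.

Before the final jump by $v$, the coordinate $y$ changes by at most $(82M+41)n^{-2}<1/4$. So all sites read have $|y-y(x)|<1/4$, while $3/4\le\Delta y\le5/4$.

The move $-$ is obtained by reversing the order and the signs of $u$ and of the $w_j$, $j<h$, while keeping $v$. Both moves fail with probability $O(n^{-0.06})$, and Lemma~\ref{lem-steer} applies with
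\[
H=\{y>-1/2\},\qquad \alpha=\frac1{1000\ln^2n},\qquad \tau=\alpha y,\qquad \sigma=\frac t{500\Lambda}.\qedhere
\]
\end{proof}

%% ############################################################################
\section{Results}
%% ############################################################################

\begin{theorem}
\label{thm}
For all sufficiently large $z=2n$,
\[
\frac{W(n)}n-n^{-1.01}\le p_c(\CC_n)\le p_{\max}(z)\le\frac{W(n)}n+n^{-1.01}.
\]
Every neighbourhood with $p_c>0.98(\ln n)/n$ has all but at most $2n^{0.95}$ of its sites on one line. The upper bound also holds for every symmetric set of $z$ sites in $\Z^d\setminus\{0\}$, $d\ge2$, that is not contained in a line.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop-comb}. The upper bound and the statement about the line follow from Lemma~\ref{lem-trim} and Propositions~\ref{prop-line} and~\ref{prop-rest}, since $0.98(\ln n)/n<p_*$.

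For $\NN\subset\Z^d$, a generic integer matrix $\pi:\Z^d\to\Z^2$ is injective on $\NN\cup\{0\}$ and maps $\NN$ to a set not contained in a line. The component of the origin for $\pi\NN$ is a quotient of that for $\NN$ by a group of translations. Passing to a quotient by a group of automorphisms cannot lower the site threshold (Ref.~\cite{bs}, Theorem~1). Hence $p_c(\NN)\le p_c(\pi\NN)$.
\end{proof}

This proves Eq.~\eqref{eq-main}, because $W(n)=\ln n-\ln\ln n+o(1)$.

The lower end of the range follows from known theorems. For $n\ge3$,
\begin{equation}
\label{eq-min}
p_{\min}(z)=p_c(\Z^n)=\frac1z+O(z^{-2}),
\end{equation}
where the expansion is proved in Ref.~\cite{hm}. Indeed, the component of the origin for any $\NN$ is a quotient of the hypercubic lattice $\Z^n$, so $p_c(\NN)\ge p_c(\Z^n)$ \cite{bs}. Conversely, for integers $B\ge2$ and $r\ge B^{n-2}$, consider
\begin{equation}
\label{eq-sparse}
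\{(\pm B^i,0):0\le i\le n-2\}\cup\{(0,\pm r)\}.
\end{equation}
By expansion in base $B$, its graph contains the slab $\{0,\dots,B-1\}^{n-2}\times\Z^2$. The site thresholds of these slabs tend to $p_c(\Z^n)$ as $B\to\infty$ \cite{grimar}.

If $n$ is even and $B$ is a power of $2$, the same slab is contained in the graph of the union of the coordination shells of radii $1,B,\dots,B^{n/2-1}$, each of which has four sites. So the infimum is unchanged when only unions of shells are allowed. Tab.~\ref{tab-1} places the two ends of the range next to the known shapes.

\begin{table}[!ht]
\caption{The product $zp_c$ for square lattice site percolation as $z\to\infty$.}
\label{tab-1}
\begin{ruledtabular}
\begin{tabular}{lll}
$\NN$ & $zp_c$ & Ref.\\
\hline
infimum & $1+O(1/z)$ & \cite{bs,grimar,hm}\\
cross & $4\ln(3/2)+o(1)$ & \cite{bjr}\\
disc & $4.512\cdots$ (numerical limit) & \cite{xhz}\\
\hline
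comb & $2W(z/2)+O(z^{-0.01})$ & Theorem~\ref{thm}\\
supremum & $2W(z/2)+O(z^{-0.01})$ & Theorem~\ref{thm}\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{corollary}
As $z\to\infty$ the following hold.
\begin{itemize}
\item[(a)] For every positive function $f$ of $z$ and the radius $r$, some neighbourhood with $z$ sites has
\[
\max(f/p_c,\,p_c/f)\ge\sqrt{(2-o(1))\ln z}.
\]
For $f=\sqrt{2\ln z}/z$ this error factor is at most $\sqrt{(2+o(1))\ln z}$ for all neighbourhoods.
\item[(b)] The largest $z'$ for which some neighbourhood with $z'$ sites has a higher threshold than some neighbourhood with $z$ sites is $(2+o(1))z\ln z$.
\end{itemize}
\end{corollary}

\begin{proof}
Replace $(0,\pm1)$ in the comb by $(0,\pm r)$. The lattice splits into $r$ copies of the original one, so the threshold does not change. For large $B$ and $r$, this neighbourhood and \eqref{eq-sparse} have the same $d$, $z$ and $r$, and the ratio of their thresholds is $(2+o(1))\ln z$. This gives the first claim of (a). The second follows from Eqs.~\eqref{eq-main} and \eqref{eq-min}. For (b), solve $p_{\max}(z')>p_{\min}(z)$ with the same two equations.
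\end{proof}

%% ############################################################################
\section{Conclusions}
%% ############################################################################

The interval of thresholds at fixed coordination number, seen in Ref.~\cite{mm} for $z\le24$, extends for general neighbourhoods from $p_c(\Z^{z/2})$ to $2W(z/2)/z+O(z^{-1.01})$. The error at the upper end is a power of $z$ smaller than the main term, so the Lambert function gives all logarithmic corrections. The two conclusions of Ref.~\cite{mm}, on universal formulae and on monotonicity in $z$, thereby acquire sharp quantitative forms.

The results are asymptotic. We have not optimised the exponents, and the proof gives no information on individual thresholds at small $z$. The comb is shown to be extremal only up to $O(z^{-1.01})$, and we do not know whether it is the exact maximiser for large $z$.

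The comb also lacks fourfold symmetry. A union of coordination shells has at most half of its sites on any line through the centre, so by Theorem~\ref{thm} its threshold stays below $p_{\max}$ by at least a constant factor. We have not determined the sharp upper end within that subclass, where simulations point to the compact neighbourhoods \cite{xhz,cuwm}.

\end{document}
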